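\documentclass{amsart}

\usepackage{amssymb}

\numberwithin{equation}{subsection}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}

\newcommand{\Int}{\operatorname{Int}}

\begin{document}

\title[The quasi-Jacobi identity for quasi-surfaces]{A short proof of the quasi-Jacobi identity for quasi-surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Turaev's theorem that the intersection bracket and the gate 3-bracket of a quasi-surface are braces forming a quasi-Lie pair.
\end{abstract}

\maketitle

\section{Introduction}

Intersections of loops in an oriented surface define a Lie bracket on their free homotopy classes, see \cite{Go}. Turaev \cite{Tu1} extended this bracket to quasi-surfaces, which are surfaces attached to arbitrary spaces along boundary segments. The surface part of such a space is bounded off by segments called gates, and the gates define a 3-bracket of loops. The main theorem of \cite{Tu1} says that both brackets come from derivations of the group algebra of the fundamental group, and that the Jacobiator of the first is the antisymmetrization of the second. It is the topological input for the tensor fields on moduli spaces constructed in that paper. Here we give a short proof of this theorem, for all quasi-surfaces and all commutative ground rings.

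In \cite{Tu1}, the loops are first deformed so as to have no crossings in the surface part. The bracket is written as the commutator of a product depending on an orientation of the gates, and the Jacobiator is expanded in twelve iterated products. The terms involving four points of the gates are shown to cancel. Those involving three points are evaluated case by case with the help of a function of three signs. Turaev returned to the Jacobi-type identity in \cite[Theorem 4.2]{Tu3}, where the same expansion of the Jacobiator appears as Lemma~2.1. He returned to the derivation property in \cite[Theorem 4.1]{Tu4}. The homotopy invariance of the intersection bracket is treated in \cite{Tu1}, \cite{Tu2} through six local moves.

Our proof rests on two observations. First, every term of the Jacobiator is obtained by grafting two of the three loops onto the remaining one. Collecting the terms according to this carrying loop, we get three commutators of graftings. Two graftings commute unless they are made at the same point of a gate, and there their commutator is a term of the antisymmetrized gate 3-bracket, up to sign. The three signs add up to $1-1+1=1$. This takes about a page, applies to any three loops in general position, and treats crossings and gates together. Second, if we prolong the arcs of a loop along the gates until they reach the boundary of the surface, then all terms of the bracket become ordinary crossings. One transversality argument then gives the homotopy invariance and the derivation property of both brackets, with no local moves and no Fox calculus. We use no results of \cite{Tu1}--\cite{Tu4}, and only standard approximation and transversality theorems for smooth maps, see \cite{Hi}.

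Several ingredients are borrowed. The cancellation of graftings at distinct points is Goldman's argument \cite{Go}. Derivations defined by inserting loops at crossings are due to Kawazumi and Kuno \cite{KK}. Formulas \eqref{mu}, \eqref{bullet} and \eqref{bracket}, which we derive anew, are Turaev's \cite{Tu1}, \cite{Tu2}. So are the device of grafting behind a gate and the distinction between three-point and four-point terms. Intersection formulas in which boundary points have half the weight of crossings occur in \cite{MT}, \cite{LS}, \cite{Ni}. The sign identity \eqref{signs} is the familiar one behind the modified Yang--Baxter equation and fusion, cf.\ \cite{FR}, \cite{AKM}.

Section~\ref{prel} fixes the terminology. Sections~\ref{cuts} and~\ref{brackets} construct the two brackets and show that they are braces. The quasi-Jacobi identity is proved in Section~\ref{main}.

\section{Preliminaries}\label{prel}

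We collect the definitions needed to state the theorem.

\subsection{Braces and quasi-Lie pairs}
Modules and algebras are taken over a commutative ring~$R$. For an associative unital algebra~$A$, set $\check A=A/[A,A]$. The endomorphisms of $\check A$ induced by derivations of~$A$ are called \emph{weak derivations}; they form a module. An \emph{$m$-brace} in~$A$ is a map $\check A^m\to\check A$ which is a weak derivation in each variable when the others are fixed. A skew-symmetric bilinear map $[-,-]:\check A^2\to\check A$ and a cyclically symmetric trilinear map $\mu:\check A^3\to\check A$ form a \emph{quasi-Lie pair} if they satisfy the \emph{quasi-Jacobi identity}
\begin{equation}\label{Jac}
[[x,y],z]+[[y,z],x]+[[z,x],y]=\mu(x,y,z)-\mu(y,x,z)
\end{equation}
for all $x,y,z\in\check A$.

\subsection{Quasi-surfaces}
Let $\Sigma$ be a smooth oriented surface, and let $\alpha\subset\partial\Sigma$ be a non-empty finite union of disjoint closed segments. Let $f:\alpha\to Y$ be a continuous map to any topological space. The space $X=\Sigma\cup_fY$ is a \emph{quasi-surface}. As in \cite{Tu1}, we assume that $X$ is path-connected. Note that $\Sigma\setminus\alpha$ is an open subset of~$X$.

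Fix a collar $\alpha\times[-2,1]\subset\Sigma$ of $\alpha=\alpha\times\{-2\}$ whose sides $\partial\alpha\times[-2,1]$ lie in $\partial\Sigma$. The \emph{surface part} of~$X$ is the closed set
$$\Sigma'=\Sigma\setminus(\alpha\times[-2,0))\subset X.$$
The \emph{gates} are the components $\alpha_k$ of $\alpha\times\{0\}$. Their endpoints lie in $\partial\Sigma$. A direction on a gate is \emph{positive} if this direction, followed by a vector pointing into~$\Sigma'$, gives the orientation of~$\Sigma$. For distinct points $p,q$ of one gate, set $\delta(p,q)=1$ if the positive direction leads from $q$ to~$p$, and $\delta(p,q)=-1$ otherwise.

Pick $\ast\in Y$ and set $\pi=\pi_1(X,\ast)$ and $A=R[\pi]$. The module $\check A$ is free on the conjugacy classes of~$\pi$, that is, on the free homotopy classes $\langle a\rangle$ of loops $a:S^1\to X$. The class in~$\pi$ of a loop~$a$ based at~$\ast$ is denoted by~$[a]$.

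\subsection{Generic loops}\label{generic}
By a \emph{point of a loop}~$a$ we mean a value $p\in S^1$ of its parameter, and we write $p\in a$. When speaking of the position of~$p$ in~$X$, we mean that of $a(p)$. We let $a_p$ be the loop~$a$ started at~$p$. Smooth paths need not be immersions. Thus a product of smooth paths becomes smooth once it is slowed down at the junctions, and we do this without mention.

A finite family of loops is \emph{generic} if
\begin{enumerate}
\item[(i)] each loop is smooth near $\Sigma'$ and meets $\partial\Sigma'$ only at interior points of the gates, transversely;
\item[(ii)] two different loops meet in $\Sigma'$ only at points of $\Int\Sigma'$, transversely, and no point of $\Sigma'$ lies on three different loops.
\end{enumerate}
We impose no conditions on self-intersections. By general position in $\Sigma\setminus\alpha$, any finite family of homotopy classes has generic representatives. Moreover, given finitely many loops satisfying~(i), any class has a representative forming a generic pair with each of them.

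For a loop~$a$ satisfying (i), let $a\cap\alpha_k$ be the finite set of its points on~$\alpha_k$. For such a point~$p$, set $\varepsilon_p=1$ if $a$ enters $\Sigma'$ at~$p$, and $\varepsilon_p=-1$ if it leaves $\Sigma'$. In products of paths we omit connecting paths that run in a gate, since these are unique up to homotopy. For example, if $p\in a\cap\alpha_k$ and $q\in b\cap\alpha_k$, then $a_pb_q$ stands for $a_p\eta\, b_q\eta^{-1}$, where $\eta$ leads from $p$ to~$q$ in~$\alpha_k$.

\section{Cuts and derivations}\label{cuts}

We describe the construction which yields all derivations in this paper.

\subsection{Labeled cuts}
A \emph{cut} is a smooth map $\gamma:K\to\Sigma'$, where $K$ is an oriented segment or circle and $\gamma^{-1}(\partial\Sigma)=\partial K$. A \emph{label} of~$\gamma$ is a family of classes $F_s\in\pi_1(X,\gamma(s))$, $s\in K$, such that $F_{s'}=\eta^{-1}F_s\,\eta$ whenever $\eta$ is the image under~$\gamma$ of a path in~$K$ from $s$ to~$s'$.

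A loop~$b$ is \emph{transversal} to~$\gamma$ if it misses $\gamma(\partial K)$, is smooth near $\gamma(K)$, and is transversal to~$\gamma$ as a smooth map. Every class in~$\pi$ contains such a loop. The \emph{crossings} of $\gamma$ and~$b$ are the finitely many pairs $(s,q)$ with $\gamma(s)=b(q)$. The sign $\varepsilon(s,q)$ of a crossing is $1$ if the tangent vectors of $\gamma$ and~$b$, in this order, form a positive basis, and is $-1$ otherwise.

\begin{lemma}\label{cutlemma}
For each cut~$\gamma$ with label~$F$, there is a weak derivation $D$ of~$\check A$ such that, for every loop~$b$ transversal to~$\gamma$,
\begin{equation}\label{D}
D\langle b\rangle=\sum_{(s,q)}\varepsilon(s,q)\,\langle F_s\,b_q\rangle,
\end{equation}
the sum being over the crossings of $\gamma$ and~$b$.
\end{lemma}

\begin{proof}
If $b$ is based at~$\ast$, then each crossing $(s,q)$ divides it into two paths, $b=b_q^-b_q^+$, and we set
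\begin{equation}\label{d}
d(b)=\sum_{(s,q)}\varepsilon(s,q)\,[\,b_q^-F_s\,b_q^+\,]\in A.
\end{equation}
We claim that the sums \eqref{D} and \eqref{d} are invariant under free and based homotopy, respectively.

Let $H:S^1\times[0,1]\to X$ be a free or based homotopy between two loops transversal to~$\gamma$. We adjust~$H$ inside the surface $\Sigma\setminus\alpha$, keeping these two loops fixed. First we push it off the finite set $\gamma(\partial K)\subset\partial\Sigma$. Then we make it smooth and transversal to~$\gamma$ near the compact set $H^{-1}(\gamma(K))$. Now
$$Z=\{(s,q,u)\in K\times S^1\times[0,1]\ \mid\ \gamma(s)=H(q,u)\}$$
is a compact oriented 1-manifold. Its oriented boundary is the difference of the signed sets of crossings of the two loops with~$\gamma$. To $(s,q,u)\in Z$ assign the loop $H(-,u)$ with $F_s$ inserted at~$q$. Since $F_s$ is transported along~$\gamma$, this loop changes by a homotopy as the point moves in~$Z$, and by a based homotopy if $H$ is based. So the two ends of each arc of~$Z$ give the same class with opposite boundary signs. This proves the claim.

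Thus \eqref{D} and \eqref{d} define linear maps $D:\check A\to\check A$ and $d:A\to A$. The crossings of a product $bb'$ of based loops are those of~$b$ together with those of~$b'$. Hence $d(bb')=d(b)[b']+[b]\,d(b')$, and $d$ is a derivation. It induces~$D$ because $\langle b_q^-F_s\,b_q^+\rangle=\langle F_s\,b_q\rangle$.
\end{proof}

\section{The brackets}\label{brackets}

We construct the two brackets of~$X$ by applying Lemma~\ref{cutlemma}, first to the gates and then to the arcs of a loop.

\subsection{The gate 3-bracket}
For loops $a,b,c$, each satisfying condition (i) of Section~\ref{generic}, set
\begin{equation}\label{mu}
\mu(a,b,c)=\sum_k\ \sum_{p\in a\cap\alpha_k,\ q\in b\cap\alpha_k,\ t\in c\cap\alpha_k}
\varepsilon_p\,\varepsilon_q\,\varepsilon_t\,\langle a_pb_qc_t\rangle .
\end{equation}

\begin{lemma}\label{gatelemma}
Formula \eqref{mu} defines a cyclically symmetric 3-brace $\mu$ in~$A$.
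\end{lemma}

\begin{proof}
Fix $k,p,q$. The gate $\alpha_k$ with its positive direction is a cut, and we label it by $a_pb_q$ transported along~$\alpha_k$. The sign of its crossing with~$c$ at~$t$ is~$\varepsilon_t$. By Lemma~\ref{cutlemma}, the sum $\sum_t\varepsilon_t\langle a_pb_qc_t\rangle$ is the value on $\langle c\rangle$ of a weak derivation. Hence so is $\mu(a,b,c)$, for fixed $a,b$. As \eqref{mu} is cyclically symmetric, the same is true in the other two variables.
\end{proof}

This is the bracket $\sum_k\mu_k^3$ of \cite{Tu1}. Indeed, there one picks a path~$\beta$ from $\ast$ to~$\alpha_k$ and assigns to a based loop~$a$ the Fox derivative $\sum_p\varepsilon_pg_p$, where $p\in a\cap\alpha_k$ and $g_p=[a_p^-\beta^{-1}]$. One then sets $\Delta(a)=\sum_p\varepsilon_p\,g_p^{-1}[a]\,g_p$ and defines $\mu_k^3$ by projecting $\Delta(a)\Delta(b)\Delta(c)$ to~$\check A$. Since $g_p^{-1}[a]\,g_p=[\beta a_p\beta^{-1}]$, the result is the $k$-th summand of~\eqref{mu}.

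\subsection{The first intersection form}
Let $\omega$ be an orientation of all the gates, and let $\overline\omega$ be the opposite one. Set $\varepsilon(\omega,k)=1$ if $\omega$ is positive on~$\alpha_k$, and $\varepsilon(\omega,k)=-1$ otherwise. We write $q<_\omega p$ if $p,q$ are distinct points of one gate and $\omega$ leads from $q$ to~$p$. For a generic pair $a,b$ and $p\in a$, $q\in b$, set
$$w_\omega(p,q)=\begin{cases}
\varepsilon(p,q)&\text{if } a(p)=b(q)\in\Int\Sigma',\\
\varepsilon(\omega,k)\,\varepsilon_p\,\varepsilon_q&\text{if } p,q \text{ lie on }\alpha_k\text{ and } q<_\omega p,\\
0&\text{otherwise,}
\end{cases}$$
where $\varepsilon(p,q)$ is the sign of the crossing of $a$ and~$b$. Put
\begin{equation}\label{bullet}
a\bullet_\omega b=\sum_{p\in a,\ q\in b}w_\omega(p,q)\,\langle a_pb_q\rangle\in\check A .
\end{equation}
Here and below, sums with weights are taken over the finitely many indices of non-zero weight. Since $w_\omega(p,q)=-w_{\overline\omega}(q,p)$, we have
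\begin{equation}\label{flip}
a\bullet_\omega b=-\,b\bullet_{\overline\omega}a .
\end{equation}

\begin{lemma}\label{formlemma}
Formula \eqref{bullet} defines a 2-brace $\bullet_\omega$ in~$A$.
\end{lemma}

\begin{proof}
The part of~$a$ lying in~$\Sigma'$ is either the whole loop or a finite family of arcs with ends on the gates. Prolong each arc at each of its ends~$p$ by a \emph{tail}, namely the segment of the gate between $p$ and the $\omega$-initial endpoint of this gate. In either case we obtain finitely many cuts, directed by~$a$. Label them by $a_p$ at each point~$p$ of~$a$, and by the transport of $a_p$ along the tail attached at~$p$.

A loop~$b$ forming a generic pair with~$a$ is transversal to these cuts. Its crossings with the cuts outside the tails are its crossings with~$a$ in $\Int\Sigma'$. It crosses the tail attached at $p\in a\cap\alpha_k$ exactly at the points $q\in b\cap\alpha_k$ with $q<_\omega p$. This tail has the direction~$\omega$ if $\varepsilon_p=1$ and the direction $\overline\omega$ if $\varepsilon_p=-1$. So the sign of such a crossing is $\varepsilon(\omega,k)\,\varepsilon_p\,\varepsilon_q$. Consequently, \eqref{bullet} is the sum of the expressions \eqref{D} over our cuts. By Lemma~\ref{cutlemma}, $a\bullet_\omega b$ is the value on $\langle b\rangle$ of a weak derivation determined by $a$ and~$\omega$. By \eqref{flip}, the same holds with the roles of $a$ and~$b$ exchanged.

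Finally, let $a',b'$ be another generic pair in the same free homotopy classes. Choose $b''$ homotopic to~$b$ and forming a generic pair with~$a$ and with~$a'$. Then $a\bullet_\omega b=a\bullet_\omega b''=a'\bullet_\omega b''=a'\bullet_\omega b'$.
\end{proof}

In \cite{Tu1}, the form $\bullet_\omega$ is defined by the sum $\sum\varepsilon(p,q)\langle a_pb_q\rangle$ over the crossings in~$\Sigma'$, for representatives such that $a$ precedes~$b$ on every gate with respect to~$\omega$. For such representatives \eqref{bullet} has no gate terms, so the two definitions agree.

\subsection{The intersection bracket}
For $x,y\in\check A$, set
$$[x,y]=x\bullet_\omega y-y\bullet_\omega x=x\bullet_\omega y+x\bullet_{\overline\omega}y .$$
This is the second homotopy intersection form of \cite{Tu1}. It is skew-symmetric, and it is a brace by Lemma~\ref{formlemma}. For a generic pair $a,b$, we have
\begin{equation}\label{bracket}
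[\langle a\rangle,\langle b\rangle]=\sum_{p\in a,\ q\in b}w(p,q)\,\langle a_pb_q\rangle,
\end{equation}
where the weight $w=w_\omega+w_{\overline\omega}$ is given by
$$w(p,q)=\begin{cases}
2\,\varepsilon(p,q)&\text{if } a(p)=b(q)\in\Int\Sigma',\\
\delta(p,q)\,\varepsilon_p\,\varepsilon_q&\text{if } p,q\text{ lie on the same gate},\\
0&\text{otherwise.}
\end{cases}$$
In particular, the bracket does not depend on~$\omega$, and $w(q,p)=-w(p,q)$. Gate orientations play no further role.

\section{Main theorem}\label{main}

\subsection{Statement}
We can now state Turaev's theorem.

\begin{theor}[{\cite[Theorem 10.1]{Tu1}}]\label{thm}
For every quasi-surface~$X$ as above and every commutative ring~$R$, the brackets $[-,-]$ and $\mu$ are braces in $A=R[\pi]$ and form a quasi-Lie pair.
\end{theor}

The brace property and the symmetries were established in Section~\ref{brackets}, so only \eqref{Jac} remains to be proved. By linearity, we may assume that $x,y,z$ are the classes of a generic triple of loops $a,b,c$. We fix this triple.

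\subsection{Grafting}
For $p\in a$ and $q\in b$ with $w(p,q)\neq0$, we choose a loop $a\circ_{p,q}b$ in the class $\langle a_pb_q\rangle$ as follows. At a crossing, we take $a_pb_q$ itself. If $p,q$ lie on a gate, we graft just behind the gate. That is, we slide $p$ along~$a$ and $q$ along~$b$ to nearby points $p',q'$ of the strip $\alpha\times(-1,0)$. We join $p'$ to~$q'$ by a path~$\eta$ in this strip and take the loop $a_{p'}\eta\,b_{q'}\eta^{-1}$. Up to the choice of the starting point, the construction is symmetric: $a\circ_{p,q}b=b\circ_{q,p}a$.

Inside $\Sigma'$, the loop $a\circ_{p,q}b$ consists of the branches of $a$ and~$b$, possibly reconnected at one point not lying on~$c$. So it forms a generic pair with~$c$. Its points having non-zero weight with a point of~$c$ are those of~$a$ and those of~$b$, with unchanged weights. Applying \eqref{bracket} twice, we obtain
\begin{equation}\label{twice}
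[[x,y],z]=S(a,b,c)-S(b,a,c),
\end{equation}
where
$$S(a,b,c)=\sum_{p,s\in a,\ q\in b,\ t\in c}w(p,q)\,w(s,t)\,\langle(a\circ_{p,q}b)_s\,c_t\rangle .$$
Thus $S(a,b,c)$ is the result of grafting first $b$ and then~$c$ onto~$a$. The terms in which $c$ is grafted onto~$b$ give $-S(b,a,c)$ because $w(p,q)=-w(q,p)$.

We now compare the two orders of grafting onto~$a$. Let $T$ be the set of triples of points $p\in a$, $q\in b$, $t\in c$ lying on one and the same gate. For $(p,q,t)\in T$, set
$$\theta(p,q,t)=\varepsilon_p\,\varepsilon_q\,\varepsilon_t\,\big(\langle a_pb_qc_t\rangle-\langle a_pc_tb_q\rangle\big).$$

\begin{lemma}\label{comm}
We have
$$S(a,b,c)-S(a,c,b)=\sum_{(p,q,t)\in T}\delta(p,q)\,\delta(p,t)\,\theta(p,q,t).$$
\end{lemma}

\begin{proof}
The left-hand side is the sum over $p,s\in a$, $q\in b$, $t\in c$ of the terms
\begin{equation}\label{term}
w(p,q)\,w(s,t)\,\big(\langle(a\circ_{p,q}b)_s\,c_t\rangle-\langle(a\circ_{s,t}c)_p\,b_q\rangle\big).
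\end{equation}
Consider such a term with $w(p,q)\,w(s,t)\neq0$.

Suppose that $s\neq p$. Let $u$ be the part of~$a$ from $p$ to~$s$, and let $v$ be the part from $s$ to~$p$. The two classes in \eqref{term} are $\langle v\,b_q\,u\,c_t\rangle$ and $\langle u\,c_t\,v\,b_q\rangle$. They are equal, so the term vanishes.

Suppose that $s=p$. As no point of $\Sigma'$ lies on all three loops, $p$ lies on a gate. Hence $(p,q,t)\in T$ and
$$w(p,q)\,w(p,t)=\delta(p,q)\,\delta(p,t)\,\varepsilon_q\,\varepsilon_t .$$
The loop $b$ is grafted behind the gate, hence just before~$p$ if $\varepsilon_p=1$ and just after~$p$ if $\varepsilon_p=-1$. Accordingly, $(a\circ_{p,q}b)_p$ is homotopic to $a_pb_q$ or to $b_qa_p$. So the first class in \eqref{term} is $\langle a_pb_qc_t\rangle$ if $\varepsilon_p=1$, and $\langle a_pc_tb_q\rangle$ if $\varepsilon_p=-1$. The second class is obtained from the first by exchanging $b_q$ and~$c_t$. Their difference is therefore $\varepsilon_p(\langle a_pb_qc_t\rangle-\langle a_pc_tb_q\rangle)$, and \eqref{term} equals $\delta(p,q)\,\delta(p,t)\,\theta(p,q,t)$.
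\end{proof}

\subsection{Proof of Theorem~\ref{thm}}
By \eqref{twice}, the left-hand side of \eqref{Jac} equals
$$\big(S(a,b,c)-S(a,c,b)\big)+\big(S(b,c,a)-S(b,a,c)\big)+\big(S(c,a,b)-S(c,b,a)\big).$$
Apply Lemma~\ref{comm} to each of the three differences. The element $\theta(p,q,t)$ is unchanged when the three loops and their points are permuted cyclically. So it enters the total with the coefficient
\begin{equation}\label{signs}
\delta(p,q)\,\delta(p,t)+\delta(q,t)\,\delta(q,p)+\delta(t,p)\,\delta(t,q)=1 .
\end{equation}
Indeed, of three distinct points of a segment, the middle one contributes $-1$ to this sum and each of the other two contributes~$1$. By \eqref{mu}, the left-hand side of \eqref{Jac} is therefore
$$\sum_{(p,q,t)\in T}\theta(p,q,t)=\mu(x,y,z)-\mu(x,z,y)=\mu(x,y,z)-\mu(y,x,z).$$
This proves the theorem. \qed

\end{document}
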